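# Entropy barriers and tunneling prefactors in Lennard-Jones clusters of any size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact local formula for the entropic ratio between a minimum and a saddle of a Lennard-Jones cluster of arbitrary size and structure. For all but a small fraction of the localized rearrangements of an elastically stable minimum, this ratio and the many-dimensional prefactor of the tunneling splitting obey bounds independent of the number of atoms. For stable ergodic disordered solids we prove that the harmonic transition rate has a thermodynamic limit, both in free clusters and in periodic boxes, and we determine the difference between the two limits.

---

Relaxation in a glass is usually pictured as a passage between neighboring minima of the potential energy, and so are the two-level systems (TLS) that dominate its thermal properties near 1 K [1]. Both the classical rate and the tunneling splitting consist of an exponential, fixed by a single path, and a prefactor in which all the vibrational modes take part. The one-dimensional picture, on which large searches for TLS still rest [2], is useful only if this prefactor stays under control as the number $N$ of atoms grows.

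Daldoss, Pilla, Viliani and Ruocco [3] examined the question numerically for argon clusters with $N\le80$. They located TLS and evaluated the entropic ratio $R$ by which the transverse modes slow a transition down. They found that $R$ never exceeded 10 and was close to 1 for the TLS, and concluded that entropy barriers matter little for relaxation or for tunneling. They left open the role of boundary conditions.

There are two obstacles to extending these conclusions to large $N$. The first is that a rearrangement strains the whole cluster. The strain falls off as $r^{-3}$, so the changes in the force constants are not absolutely summable. The second is that a sum which converges only through cancellations may depend on the surface, however distant it is.

The closest rigorous result is due to Braun, Duong and Ortner [4]. They proved convergence of the harmonic rate for a point defect in a stable Bravais crystal, with finite-range forces and periodic boundary conditions. Locality estimates of this kind have recently been extended to multilattices [5]. These works rely on a periodic reference structure. For tunneling, Sethna [6] treated a defect coupled linearly to harmonic phonons.

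As in ref. [4], we normalize one Hessian by another and separate the term linear in the displacement. Our new step is to evaluate that term by elastic reciprocity, as the work of the anharmonic (Kanzaki [7]) forces on the thermal expansion field of the minimum. No lattice is needed, so disorder, free surfaces, the full Lennard-Jones tail and anharmonic tunneling paths can all be treated.

We consider $N$ atoms with energy
$$V(x)=\sum_b\Phi(x_b),\qquad \Phi(y)=4\left(|y|^{-12}-|y|^{-6}\right),$$
where $b=(i,j)$ runs over pairs, $x_b=x_i-x_j$, and $\sigma=\epsilon=m=k_B=1$. In a periodic box, $b$ also runs over images. Rigid motions are removed by confining displacements to a linear space $X$, for instance by fixing six coordinates as in ref. [3].

Let $H(x)$ be the Hessian on $X$, let $M$ be a nondegenerate minimum, and put $H=H(M)$ and $\Omega=H^{1/2}$. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean product and norm, and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. The strain of a displacement $v$ is measured by
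$$r_b=|M_b|,\qquad p_b=r_b^{-6},\qquad e_b(v)=|v_b|/r_b,\qquad \|v\|^2=\sum_bp_b\,e_b(v)^2 .$$

Fix $\eta>0$ such that $r_b\ge\eta$ and such that every configuration considered has $|x_b|\ge\eta r_b$. The letter $C$ denotes constants that depend only on $\eta$. Each atom has $\sum_{b\ni i}p_b\le C$, and therefore
$$|\langle v,H(x)v\rangle|\le C\|v\|^2\le C|v|^2 .$$
For $x=M+u$ we have
$$
\begin{aligned}
r_b^k\,|\Phi^{(k)}(x_b)-\Phi^{(k)}(M_b)|&\le Cp_b\,e_b(u) &&(k=2,3),\\
r_b^k\,|\Phi^{(k)}(x_b)-\Phi^{(k)}(M_b)-\Phi^{(k+1)}(M_b)u_b|&\le Cp_b\,e_b(u)^2 &&(k=1,2).
\end{aligned}\tag{1}
$$
For $e_b\le\frac12$ this is Taylor's theorem, and otherwise each term can be bounded separately. Thus $u$ need not be small.

Let $\Gamma$ be either the classical covariance $H^{-1}$ or the zero-point covariance $(2\Omega)^{-1}$, and let $\Gamma_b$ be the resulting $3\times3$ covariance of $v_b$. Define $g,w\in X$ by
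$$\langle g,v\rangle=\tfrac12\operatorname{tr}\big(\Gamma\,V'''(M)v\big)=\tfrac12\sum_b\operatorname{tr}\big(\Gamma_b\,\Phi'''(M_b)v_b\big),\qquad w=-H^{-1}g .$$
To first order, the mean atomic positions are shifted by $Tw$ in the classical case and by $\hbar w$ in the quantum one. We call $w$ the expansion field. Then $\alpha_b=e_b(w)$ is a local expansion coefficient, and $\beta_b=\operatorname{tr}\Gamma_b/r_b^2$ is a local Debye–Waller factor.

**Lemma 1.** *For $x=M+u$ put*
$$
\begin{aligned}
q_b&=\Phi'(x_b)-\Phi'(M_b)-\Phi''(M_b)u_b,\\
\rho_b&=\tfrac12\operatorname{tr}\Gamma_b\big[\Phi''(x_b)-\Phi''(M_b)-\Phi'''(M_b)u_b\big].
\end{aligned}
$$
*Then*
$$\tfrac12\operatorname{tr}\Gamma\,[H(x)-H]=-\langle w,\nabla V(x)\rangle+\sum_b(q_b\cdot w_b+\rho_b),\tag{2}$$
*with $|q_b\cdot w_b|\le Cp_b\alpha_be_b(u)^2$ and $|\rho_b|\le Cp_b\beta_be_b(u)^2$.*

*Proof.* The left side equals $\langle g,u\rangle+\sum_b\rho_b$, and $\langle g,u\rangle=-\langle w,Hu\rangle$. Since $M$ is stationary,
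$$\langle v,\nabla V(x)\rangle=\langle v,Hu\rangle+\sum_bq_b\cdot v_b\qquad(v\in X).\tag{3}$$
Taking $v=w$ gives (2). The bounds follow from (1). ∎

The sum in (2) is quadratic in the strain, which removes the first obstacle. To control its coefficients, let $\kappa>0$ be a stability modulus of $M$:
$$\langle v,Hv\rangle\ge\kappa\|v\|^2,\qquad \langle v,Hv\rangle\ge\kappa\max_be_b(v)^2\qquad(v\in X).\tag{4}$$
Every nondegenerate minimum has such a modulus. It is an elastic constant rather than a gap in the spectrum, so arbitrarily low acoustic frequencies are allowed.

**Lemma 2.** *For either choice of $\Gamma$, we have $\beta_b\le C/\kappa$ and*
$$\sum_bp_b\alpha_b^2=\|w\|^2\le CN/\kappa^4.\tag{5}$$
*If $B$ is the operator of a quadratic form $\sum_bv_b\cdot B_bv_b$ with $r_b^2|B_b|\le p_bc_b$, then*
$$\|\Omega^{-1}B\Omega^{-1}\|_2^2\le3\kappa^{-2}\sum_bp_bc_b^2.\tag{6}$$

*Proof.* The second inequality in (4) gives $\beta_b\le3/\kappa$ for $\Gamma=H^{-1}$. The quantum case follows from $\Omega^{-1}\le CH^{-1}$. Hence
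$$\kappa\|w\|^2\le|\langle g,w\rangle|\le C\kappa^{-1}\sum_bp_b\alpha_b\le C\kappa^{-1}N^{1/2}\|w\|,$$
which is (5).

Next define $(Uv)_b=r_b^{-4}(\Omega^{-1}v)_b$. Then $\Omega^{-1}B\Omega^{-1}=U^*PU$, where $P$ is block diagonal with $|P_b|\le c_b$. By (4), $U$ has operator norm at most $\kappa^{-1/2}$, and its block row $b$ has squared Hilbert–Schmidt norm at most $3p_b/\kappa$. Thus $\|PU\|_2^2\le3\kappa^{-1}\sum_bp_bc_b^2$, and (6) follows. ∎

We also need an elementary identity. Let $A$ be symmetric and of trace class. Suppose that $1+A$ has a simple eigenvalue $\mu_1\le0$ and that its other eigenvalues satisfy $\mu_k\ge\mu>0$. Then
$$
\begin{gathered}
\tfrac12\sum_{k\ge2}\ln\mu_k=\tfrac12\operatorname{tr}A+F(A),\\
F(A)=\tfrac12(1-\mu_1)+\tfrac12\sum_{k\ge2}(\ln\mu_k-\mu_k+1).
\end{gathered}\tag{7}
$$
Since $1-1/y\le\ln y\le y-1$,
$$-\|A\|_2^2/(2\mu)\le F(A)\le\tfrac12(1-\mu_1)\le\tfrac12\|A\|_2 .\tag{8}$$

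We begin with the splitting of a TLS. Let $M_-=M$ and $M_+$ be minima of equal energy, with Hessians $H_\pm=\Omega_\pm^2$ that both satisfy (4). A small asymmetry can first be canceled by adding to one pair potential a smooth bump that is constant near both minima. This leaves $H$ and $w$ unchanged, and the estimates below use only the bounds on the derivatives of $\Phi$.

Let $x(t)$ be the least-action path, with $\ddot x=\nabla V(x)$, $x(\pm\infty)=M_\pm$ and action $S=\int|\dot x|^2dt$. We choose $\eta$ so that $|x_b(t)|\ge\eta|M_{\pm,b}|$ for both signs. For $\pm t>0$ put $H_0(t)=H_\pm$ and $u(t)=x(t)-M_\pm$. Define
$$J=-\partial_t^2+H(x(t)),\qquad J_0=-\partial_t^2+H_0(t),\qquad J_\pm=-\partial_t^2+H_\pm .$$
We assume as usual that $\dot x$ is the only zero mode of $J\ge0$. The full semiclassical splitting [8,9] is
$$\delta_T=\Big(\frac{2\hbar S}{\pi}\Big)^{1/2}\left[\frac{\det{}'J}{(\det J_-\det J_+)^{1/2}}\right]^{-1/2}e^{-S/\hbar}.$$
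The determinants carry Dirichlet conditions at $\pm\tau$, with $\tau\to\infty$, and the prime omits the lowest eigenvalue. If the zero-point energies of the wells differ, this expression depends on the dividing point $x(0)$, which we regard as given.

To isolate the many-dimensional part, put $\delta H(t)=H(x(t))-H_0(t)$ and $A=J_0^{-1/2}\delta H\,J_0^{-1/2}$. This operator is of trace class because $\delta H$ decays exponentially, and it has $\mu_1=0$. When $J$ and $J_0$ are both shifted by $z$, this eigenvalue becomes $zS/I+O(z^2)$, where
$$I=\int\big(|\ddot x|^2+\langle\dot x,H_0\dot x\rangle\big)\,dt .$$
Therefore $\det'J/\det J_0=(S/I)\prod_{k\ge2}\mu_k$. Solving $J_0Y=0$ on the two half-lines gives, by the Gelfand–Yaglom formula,
$$\frac{\det J_0}{(\det J_-\det J_+)^{1/2}}\longrightarrow\mathcal O=\frac{\det\frac12(\Omega_-+\Omega_+)}{(\det\Omega_-\det\Omega_+)^{1/2}} .$$
Hence
$$\delta_T=\frac1Q\Big(\frac{2\hbar I}{\pi}\Big)^{1/2}e^{-S/\hbar},\qquad Q^2=\mathcal O\prod_{k\ge2}\mu_k .\tag{9}$$

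Both $S$ and $I$ are integrals along the path. If $E$ is the height of the path above the minima, then $4E^2/S\le I\le CS$. The lower bound follows from $(2E)^2=\max|\dot x|^4\le S\int|\ddot x|^2$, and the upper one from $I=-\int\langle\dot x,\delta H\dot x\rangle\,dt$. Any entropic quenching of the splitting is therefore contained in $Q$.

We describe the extent of the TLS by weights $s_b$ and a number $D$:
$$s_b=e_b(M_+-M_-)^2+\int e_b(u(t))^2dt,\qquad \sum_bp_bs_b\le D^2,\qquad |x(0)-M|\le D .$$
The expansion field of $M$ enters through
$$\Theta^2=\sum_bp_b\,s_b\,\alpha_b^2 .\tag{10}$$
From now on $C_*$ denotes constants that depend only on $\eta$, $\kappa$ and $D$.

**Theorem 1.** *With $\Gamma=(2\Omega)^{-1}$, and for every $N$,*
$$-C_*(1+\mu^{-1}+\Theta)\le\ln Q\le C_*(1+\Theta).$$

*Proof.* By (7), $\ln Q=\frac12\ln\mathcal O+F(A)+\frac12\operatorname{tr}A$. The pair distances in the two minima are comparable, so Lemmas 1 and 2 apply around $M_+$ as well. Moreover $H_+$ and $H_-$ bound each other up to a factor $C_*$. Either outer factor in (6) may therefore be replaced by $\Omega_\pm^{-1}$ or $\Omega_\pm^{-1/2}$, at the cost of such a factor.

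(*i*) *The overlap.* Let $\Xi=\Omega_+^{-1/2}(\Omega_+-\Omega_-)\Omega_-^{-1/2}$. Between modes of frequencies $\omega_k^+$ and $\omega_l^-$ its matrix element is
$$\Xi_{kl}=\frac{(H_+-H_-)_{kl}}{(\omega_k^+\omega_l^-)^{1/2}(\omega_k^++\omega_l^-)} .$$
By (1) and (6),
$$\|\Xi\|_2\le\tfrac12\|\Omega_+^{-1}(H_+-H_-)\Omega_-^{-1}\|_2\le C_* .$$
Let $y$ run over the eigenvalues of $\Omega_-^{-1/2}\Omega_+\Omega_-^{-1/2}$. Then $\|\Xi\|_2^2=\sum(y-1)^2/y$, and
$$0\le\ln\mathcal O=\tfrac12\sum\ln\Big[1+\frac{(y-1)^2}{4y}\Big]\le\tfrac18\|\Xi\|_2^2 .$$
The operators $Z_\pm=\Omega_\pm^{1/2}(\Omega_-+\Omega_+)^{-1}\Omega_\pm^{1/2}-\frac12$ have eigenvalues $\pm(y-1)/(2y+2)$. Hence $\|Z_\pm\|_2\le\frac14\|\Xi\|_2$.

(*ii*) *The term $F(A)$.* Because $H\le C$, we have $J_0^{-1}\le C_*H^{-1}(1-\partial_t^2)^{-1}$. The last factor has kernel $\frac12e^{-|t-t'|}$, so
$$\|A\|_2^2\le C_*\int\|\Omega^{-1}\delta H(t)\Omega^{-1}\|_2^2\,dt\le C_* .$$
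By (8), $-C_*/\mu\le F(A)\le\frac12$.

(*iii*) *The trace.* For $\pm t>0$ the diagonal of the Green function is
$$J_0^{-1}(t,t)=(2\Omega_\pm)^{-1}+e^{-\Omega_\pm|t|}\,\Omega_\pm^{-1/2}Z_\pm\Omega_\pm^{-1/2}\,e^{-\Omega_\pm|t|}.$$
Put $a(t)=\Omega_\pm^{-1}\delta H(t)\Omega_\pm^{-1}$ and use the normal modes of $H_\pm$. On each half-line the second term contributes to $\operatorname{tr}A$ the amount
$$\sum_{kl}(Z_\pm)_{lk}(\omega_k\omega_l)^{1/2}\int e^{-(\omega_k+\omega_l)|t|}a_{kl}(t)\,dt .$$
Since $\omega_k\omega_l/(\omega_k+\omega_l)\le C$, the Schwarz inequality bounds its modulus by $C\|Z_\pm\|_2(\int\|a\|_2^2dt)^{1/2}\le C_*$.

To the first term we apply (2), with $\nabla V=\ddot x$ and with the expansion fields $w_\pm$ of the two minima. Its contribution to $\frac12\operatorname{tr}A$ is
$$\langle w_+-w_-,\dot x(0)\rangle+\int\sum_b\big(q_b\cdot w_{\pm,b}+\rho_b\big)\,dt.\tag{11}$$

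(*iv*) *The change of the expansion field.* We have
$$H_+(w_+-w_-)=g_--g_+-(H_+-H_-)w_- .$$
By (1), $|\langle v,(H_+-H_-)w_-\rangle|\le C\Theta\|v\|$. Furthermore
$$4\langle g_+-g_-,v\rangle=\operatorname{tr}\Omega_+^{-1}\big[V'''(M_+)v-V'''(M_-)v\big]-\operatorname{tr}\Omega_+^{-1/2}\,\Xi\,\Omega_-^{-1/2}\big[V'''(M_-)v\big].$$
The first trace has modulus at most $C_*\sum_bp_be_b(M_+-M_-)e_b(v)\le C_*\|v\|$. The second has modulus at most $C_*\|\Xi\|_2\|v\|$, by (6) with $c_b=Ce_b(v)$. Consequently
$$|\Omega(w_+-w_-)|\le C_*(1+\Theta),\tag{12}$$
and by (4) the same bound holds for every $e_b(w_+-w_-)$. Since $\sum_bp_bs_b\alpha_b\le D\Theta$, the integral in (11) has modulus at most $C_*(1+\Theta)$.

(*v*) *The boundary term.* Integrating the derivative of $e^{\Omega t}(\dot u-\Omega u)$ over $t<0$ gives
$$\Omega^{-1}\dot x(0)=x(0)-M+\int_{-\infty}^0e^{\Omega t}\,\Omega^{-1}(\ddot u-Hu)\,dt .$$
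By (1), (3) and (4),
$$|\langle v,\ddot u-Hu\rangle|\le C\|u\|^2\max_be_b(v)\le C_*\|u\|^2|\Omega v| .$$
Hence $|\Omega^{-1}\dot x(0)|\le C_*$. Together with (12), this bounds the first term of (11) by $C_*(1+\Theta)$. ∎

We turn to classical relaxation through a first-order saddle $M+u$, with barrier $E_b$ and imaginary frequency $i\omega_\ddagger$. Now let $1+A=\Omega^{-1}H(M+u)\Omega^{-1}$, so that $\mu_1<0$. The harmonic rate [10] is
$$k=\frac1{2\pi}\frac{\prod\omega_i^{\rm min}}{\prod'\omega_j^{\rm sad}}\,e^{-E_b/T}=\frac{\omega}{2\pi R}\,e^{-E_b/T},\qquad \omega=\frac{\omega_\ddagger}{|\mu_1|^{1/2}},\qquad R^2=\prod_{k\ge2}\mu_k .$$
If the reaction coordinate separates, $\omega$ is its frequency in the well. In general $\omega$ is at least the lowest frequency $\omega_1$ of $M$, because $|\mu_1|\le\omega_\ddagger^2/\omega_1^2$. Upper bounds on $R$ therefore remain true if $R$ is defined with $\omega_1$ in place of $\omega$. For a saddle we put $s_b=e_b(u)^2$, take $D\ge\|u\|$, and define $\Theta$ by (10).

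**Theorem 2.** *With $\Gamma=H^{-1}$, every minimum–saddle pair satisfies*
$$\ln R=\sum_b(q_b\cdot w_b+\rho_b)+F(A).\tag{13}$$
*In particular, with no reference to $\kappa$,*
$$\ln R\le\tfrac12(1+|\mu_1|)+C\sum_bp_b(\alpha_b+\beta_b)\,e_b(u)^2.\tag{14}$$
*Moreover $-C_*(1+\mu^{-1}+\Theta)\le\ln R\le C_*(1+\Theta)$.*

*Proof.* Insert (2) into (7), using $\nabla V(M+u)=0$. This gives (13), and (8) then gives (14). For the last statement use $\beta_b\le C/\kappa$ and $\sum_bp_bs_b\alpha_b\le D\Theta$, together with $\|A\|_2\le CD/\kappa$, which follows from (1) and (6). ∎

A localized rearrangement of a stable cluster can thus have a large entropy barrier only if it strains a region of anomalously large expansion. By (5), such regions are rare. To make this quantitative, consider $n$ rearrangements of the same minimum, either saddles or TLS, labeled by $\nu$ and with common $\eta,\kappa,D$. Let $K$ measure their overlap:
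$$\sum_{\nu=1}^ns_b^\nu\le K\quad\text{for every pair }b.\tag{15}$$
For saddles, $\|u\|\le C|u|$ and $K$ can be taken to be $C\max_i\sum_\nu|u_i^\nu|^2$. Both $D$ and $K$ are thus independent of $N$ if the centers of the rearrangements have bounded density and the displacements have the elastic decay $r^{-2}$.

**Theorem 3.** *With $\ln_+=\max(\ln,0)$,*
$$\frac1n\sum_\nu(\ln_+R_\nu)^2\le C_*\Big(1+\frac{KN}{n}\Big),\tag{16}$$
*and the same holds for $Q$. If a common $\mu$ is given, $\ln_+$ may be replaced by $\ln$, with a constant depending also on $\mu$. With no reference to $\kappa$, saddles obey*
$$\frac1n\sum_\nu\ln_+R_\nu\le\frac1{2n}\sum_\nu(1+|\mu_1^\nu|)+\frac{CK}n\sum_bp_b(\alpha_b+\beta_b).\tag{17}$$

*Proof.* The field $w$ is the same for all $\nu$. By (5), (10) and (15),
$$\sum_\nu\Theta_\nu^2\le K\|w\|^2\le CKN/\kappa^4 .$$
Now apply Theorems 1 and 2. For (17), sum (14) over $\nu$. ∎

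When $n$ is proportional to $N$, the fraction of rearrangements slowed down, or quenched, by more than a factor $e^\lambda$ is therefore $O(\lambda^{-2})$, uniformly in $N$. No regularity of the structure or of the surface is required. For a single rearrangement, (4) gives $s_b\le C_*$, so even the exceptional ones have $\ln R,\ \ln Q\le C_*\sqrt N$.

We can now settle the role of boundary conditions. Let $\mathcal M$ be an infinite solid, modeled as a stationary ergodic point process with distances at least $\eta$ and no empty ball of some fixed radius. We view it from a typical atom placed at the origin, and write $\mathbb E$ for the corresponding (Palm) average. We consider two kinds of sequences of minima $M^N$, with common $\eta$ and $\kappa$.

- *Free clusters* have diameter $O(N^{1/3})$. Their space $X$ consists of the displacements of zero sum that are orthogonal to the infinitesimal rotations for the product $(v,f)=\sum_br_b^{-8}v_b\cdot f_b$.
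- *Periodic cubic boxes* have the same bound on empty balls as $\mathcal M$. Their space $X$ consists of the displacements of zero sum.

To each atom $o$ we attach at most one saddle $M^N+u^o$, and put $u^o=0$ if there is none. These saddles satisfy (15), $\|u^o\|\le D$ and $|\mu_k|\ge\mu$ for all $k$, with fixed constants.

Choose $o$ uniformly at random and move it to the origin. We say that the sequence converges to $(\mathcal M,u)$ if two things hold almost surely, on a common probability space. The atomic positions converge locally to those of $\mathcal M$, and the vectors $r_b^{-4}u_b^o$ converge in $\ell^2$ to $r_b^{-4}u_b$.

**Theorem 4.** *Along a convergent sequence of either kind, $E_b$, $\omega$ and $\ln R$ converge in probability on the event $u\ne0$. If a free and a periodic sequence converge to the same $(\mathcal M,u)$, the limits of $E_b$ and $\omega$ agree, while*
$$\lim\ln R_{\rm free}-\lim\ln R_{\rm per}=\lim\frac{dE_b}{d\varepsilon}\Big|_{\varepsilon=0}.\tag{18}$$
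*Here the derivative is taken in the periodic box deformed by $1+\varepsilon\Lambda$, and the nonrandom matrix $\Lambda$ is the thermal expansion tensor of $\mathcal M$.*

*Proof.* We pass to the limit in each term of (13). Steps (*iii*) and (*iv*) adapt the variational method of stochastic homogenization [11].

(*i*) *Covariances.* A displacement $z$ of finitely many atoms is brought into $X$ by a translation and, in a free cluster, a rotation, both of size $O(1/N)$. This is because the Gram matrix of the rotations is of order $N$. The correction tends to zero in both $\|\cdot\|$ and $|\cdot|$. Hence the first inequality in (4) holds on $\mathcal M$ for fields of finite support.

Such fields are dense, modulo constants, among those with $\|v\|<\infty$. Indeed, joining each pair by a chain of short pairs along its segment shows that $\|v\|^2$ is equivalent to its short-range part. One then cuts $v$ off on a large shell, after subtracting its mean there, and uses the Poincaré inequality.

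By (4), the response of $M^N$ to a force dipole $c$ on a given pair $b$ is bounded in $\|\cdot\|$. Any weak limit $v$ solves $\langle v,Hz\rangle=c\cdot z_b$ on $\mathcal M$ for all $z$ of finite support, and this problem has a unique solution modulo constants. All covariances between pairs therefore converge to functions of $\mathcal M$ alone.

(*ii*) *Terms that ignore the boundary.* We have
$$E_b=\sum_{b'}\big[\Phi(M_{b'}+u_{b'})-\Phi(M_{b'})-\Phi'(M_{b'})\cdot u_{b'}\big].$$
This sum and $\sum_b\rho_b$ converge, because their terms converge and are bounded by $C_*p_be_b(u)^2$.

By (6), keeping only a large finite set of pairs changes $A$ by an amount that is uniformly small in $\|\cdot\|_2$. The nonzero spectrum of the truncated operator $U^*PU$ is that of the finite matrix $PUU^*$, which converges by (*i*). By the Hoffman–Wielandt inequality the eigenvalues of $A$ converge in $\ell^2$. Since $|\mu_k|\ge\mu$, both $\mu_1$ and $F(A)$ converge.

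Finally, $\omega_\ddagger^2$ tends to the supremum of $-\langle z,H(\mathcal M+u)z\rangle$ over $|z|\le1$. Trial fields of finite support give the lower bound. For the upper bound, take a weak limit of the normalized unstable modes. The positive form $H$ is lower semicontinuous under this limit, and the form $H(M+u)-H$ converges because (1) makes its tails uniformly small. None of these limits depends on the kind of sequence.

(*iii*) *The space of limiting fields.* Call $f_b$ a local field if it is odd in the orientation of $b$, is $O(r_b)$, and is a continuous translation-invariant function of the atoms within a fixed distance of the ends of $b$. A local field is defined both on $\mathcal M$ and on $M^N$, and
$$N^{-1}(f,f')\to(f,f')_*=\tfrac12\,\mathbb E\sum_{b\ni0}r_b^{-8}f_b\cdot f'_b .$$
Let $\mathcal L$ be the resulting Hilbert space. Let $\mathcal P$ be the closure of the fields $\zeta_i-\zeta_j$, where $\zeta_i$ is a bounded continuous function of the neighborhood of atom $i$. For boxes put $\mathcal X=\mathcal P$. For free clusters let $\mathcal X$ consist of the fields in $\mathcal P+\{BM_b\}$, with $B$ a constant matrix, that are orthogonal to the rotations.

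A dense set of $f\in\mathcal X$ consists of local fields $\zeta_i-\zeta_j+BM_b$. These are displacements of $M^N$, and they lie in $X$ after a rigid motion whose norm $\|\cdot\|$ is $o(\sqrt N)$. Consequently the bounded form $\mathcal H=\lim N^{-1}\langle\cdot,H\cdot\rangle$ satisfies $\mathcal H(f,f)\ge\kappa\|f\|_*^2$ on $\mathcal X$.

Conversely, let $v^N\in X$ with $\|v^N\|^2=O(N)$. Along a subsequence there is $v\in\mathcal L$ such that $N^{-1}(v^N,f)\to(v,f)_*$ for all local $f$. We claim that $v\in\mathcal X$.

The relations $v_{ij}+v_{jk}+v_{ki}=0$ can be expressed as orthogonality to local fields, so they pass to the limit, and $v_{ij}=v_i-v_j$. Interpolate by $\tilde v=\sum_i\theta_iv_i$, where $\theta_i$ is the partition of unity obtained by normalizing translates of a fixed wide bump. Then $\nabla\tilde v$ is stationary and square integrable. Let $B$ be its mean, and let $\tilde v_L$ be $\tilde v$ smoothed over a length $L$.

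By the ergodic theorem, $\nabla\tilde v_L\to B$ in mean square, locally uniformly. The quantity $\zeta_i=v_i-\tilde v_L(M_i)$ is a square-integrable function of the environment of $i$, so its differences lie in $\mathcal P$. Since $\sum_{b\ni0}p_b\le C$,
$$v_b-(\zeta_i-\zeta_j)=\tilde v_L(M_i)-\tilde v_L(M_j)\longrightarrow BM_b\quad\text{in }\mathcal L .$$
For free clusters, orthogonality to the rotations passes to the limit. For boxes, so does the identity
$$0=\int\nabla\tilde v^N=\sum_{ij}v^N_{ij}\otimes\int\theta_j\nabla\theta_i ,$$
which gives $B=0$. The claim follows in both cases.

(*iv*) *Convergence of the expansion field.* Write $\langle g,v\rangle=(h^N,v)$, where $h_b^N\cdot v_b=\frac12r_b^8\operatorname{tr}(\Gamma_b\Phi'''(M_b)v_b)$. Then $|h_b^N|\le C_*r_b$. By (*i*) and dominated convergence there is $h\in\mathcal L$, the same for both kinds of sequence, such that $N^{-1}\|h^N-f\|^2\to\|h-f\|_*^2$ for all local $f$.

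Let $w^\infty\in\mathcal X$ solve
$$\mathcal H(w^\infty,v)=-(h,v)_*\qquad(v\in\mathcal X).\tag{19}$$
Choose $f$ in the dense set of (*iii*) with $\|f-w^\infty\|_*\le\delta$. Let $f^N\in X$ be the corresponding displacement, and put $v^N=w^N-f^N$. Then
$$\kappa\|v^N\|^2\le-(h^N,v^N)-\langle v^N,Hf^N\rangle .$$
Divided by $N$, the right side tends along a subsequence to $\mathcal H(v,w^\infty-f)\le C\delta\|v\|_*$. Hence $\limsup N^{-1}\|w^N-f\|^2\le C_*\delta^2$. As $\delta$ is arbitrary, $w_b^N\to w_b^\infty$ in probability for the pairs within any fixed distance of $o$.

The remaining pairs contribute to $\sum_bq_b\cdot w_b$ at most
$$C\,\Theta_o\Big(\sum_{\rm far}p_be_b(u^o)^2\Big)^{1/2}.$$
The last factor is small by the assumed $\ell^2$ convergence. The mean of $\Theta_o^2$ is at most $K\|w\|^2/N\le C_*K$. Therefore $\sum_bq_b\cdot w_b^N\to\sum_bq_b\cdot w_b^\infty$ in probability, and $\ln R$ converges.

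(*v*) *The difference of the limits.* By (*ii*) and (*iv*) it equals $\sum_bq_b\cdot z_b$, with $z=w^\infty_{\rm free}-w^\infty_{\rm per}$. Define $\Lambda$ as the mean gradient of $w^\infty_{\rm free}$, so that $z\in\Lambda M_b+\mathcal P$.

In a free cluster the full Hessian annihilates every infinitesimal rotation $WM$, and rotational invariance gives $V'''(M)WM=WH-HW$. Hence
$$(h^N,WM)=\operatorname{tr}[(1-\Gamma H)W]=O(1),$$
because $1-\Gamma H$ projects along $X$ onto the six rigid motions. Thus $\mathcal H$ and $h$ both annihilate rotations, and (19) for $w^\infty_{\rm free}$ holds for all $v\in\mathcal P$ too. Subtracting the periodic equation gives $\mathcal H(z,v)=0$ on $\mathcal P$.

In a periodic box let $z^N$ be the harmonic response to the strain $\Lambda$. That is, $z_b^N-\Lambda M_b$ is a periodic displacement and $z^N$ is $H$-orthogonal to $X$. Stationarity of the minimum and of the saddle gives
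$$\frac{dE_b}{d\varepsilon}=\sum_{b'}\big[\Phi'(M_{b'}+u_{b'})-\Phi'(M_{b'})\big]\cdot z^N_{b'}=\sum_{b'}q_{b'}\cdot z^N_{b'} .$$
Apply (*iv*) to $z_b^N-\Lambda M_b$, with $h_b$ replaced by $r_b^8\Phi''(M_b)\Lambda M_b$. It shows that this sum tends to $\sum_bq_b\cdot z_b$, which proves (18). ∎

For an isotropic solid, (18) can be written
$$R_{\rm free}/R_{\rm per}\to\exp(-\alpha_VB_0v^\ddagger),$$
where $\alpha_V$ is the volume expansion coefficient, $B_0$ the bulk modulus, and $v^\ddagger$ the derivative of the barrier with respect to pressure. This has the form of the thermodynamic relation between defect entropies at constant pressure and at constant volume, long used for crystals [12]. Theorem 4 derives it from the determinants, for disordered solids with actual surfaces. If $\alpha_Vv^\ddagger>0$, a free cluster has the lower entropy barrier, and the difference survives at infinite size.

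The observation $R\approx1$ for TLS [3] also has a counterpart at every size. Take one coordinate $\ell$ of one atom as the reaction coordinate, with unit displacement $z\in X$. Let $R_\ell$ be the ratio of the products of the frequencies at fixed $\ell$, at the saddle and at the minimum. We require (4) only on the hyperplane $\ell=0$, so that the mode of the double well may be arbitrarily soft, and we define $\Gamma$, $w$ and $A$ on that hyperplane.

Since $u-\ell(u)z$ lies in the hyperplane, the proof of Lemma 1 gives (2) with the single extra term $\ell(u)\langle g+Hw,z\rangle$. This term involves only the pairs that contain the chosen atom. If the distance $d=|u|$ from the minimum to the saddle is at most $\kappa/C$, then (6) gives $\|A\|_2\le\frac12$, and therefore
$$|\ln R_\ell|\le C(d+d^2)\max_b(\alpha_b+\beta_b)+Cd^2/\kappa^2 .$$
With these local coefficients bounded, a narrow double well has $R_\ell=1+O(d)$, however many frequencies enter the two products.

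In summary, the entropic ratio of a Lennard-Jones cluster is given exactly by (13), in which the troublesome linear term has become a sum quadratic in the strain. For stable clusters of any size and structure, entropy barriers affect relaxation and tunneling only by bounded factors, apart from a small fraction of the localized rearrangements. In stable ergodic solids the classical rate has a thermodynamic limit, which depends on the boundary conditions only through (18).

These results concern the harmonic and semiclassical formulas. They take the rearrangements as given and do not predict how many TLS a cluster has, and the constants are not numerically sharp. Uniformity in $N$ requires a stability modulus bounded away from zero, as it does for crystals [4]. The quasilocalized soft modes of glasses [13] can violate this condition. In that case (13), (14) and (17) remain valid, and they require only the local expansion coefficients, the Debye–Waller factors and the curvature ratio $\mu_1$.

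---

[1] P. W. Anderson, B. I. Halperin and C. M. Varma, Philos. Mag. **25**, 1 (1972); W. A. Phillips, J. Low Temp. Phys. **7**, 351 (1972).

[2] D. Khomenko, C. Scalliet, L. Berthier, D. R. Reichman and F. Zamponi, Phys. Rev. Lett. **124**, 225901 (2020).

[3] G. Daldoss, O. Pilla, G. Viliani and G. Ruocco, *Energy landscape, two-level systems and entropy barriers in Lennard-Jones clusters*, arXiv preprint (April 1998).

[4] J. Braun, M. H. Duong and C. Ortner, Arch. Ration. Mech. Anal. **238**, 1413 (2020); arXiv:1810.11643.

[5] T. Torabi, J. Linghu and Y. Wang, *Local surrogates for harmonic vibrational entropy in multilattices*, arXiv:2605.26588.

[6] J. P. Sethna, Phys. Rev. B **24**, 698 (1981).

[7] H. Kanzaki, J. Phys. Chem. Solids **2**, 24 (1957).

[8] S. Coleman, *Aspects of Symmetry* (Cambridge University Press, 1985), Chap. 7.

[9] E. Jahr, G. Laude and J. O. Richardson, J. Chem. Phys. **153**, 094101 (2020); arXiv:2007.07540.

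[10] G. H. Vineyard, J. Phys. Chem. Solids **3**, 121 (1957).

[11] V. V. Jikov, S. M. Kozlov and O. A. Oleinik, *Homogenization of Differential Operators and Integral Functionals* (Springer, 1994).

[12] M. J. Gillan, Philos. Mag. A **43**, 301 (1981); M. B. Taylor, G. D. Barrera, N. L. Allan, T. H. K. Barron and W. C. Mackrodt, Faraday Discuss. **106**, 377 (1997).

[13] E. Lerner, G. Düring and E. Bouchbinder, Phys. Rev. Lett. **117**, 035501 (2016).
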